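\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb,latexsym,esint}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ob}{\overline{\omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Optimal growth for viscosity and weak solutions]{The optimal gradient growth for the equivalence of viscosity and weak solutions to non-homogeneous $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare viscosity and weak solutions of $-\Delta_pu=f(x,u,\nabla u)$ in dimension $n\ge2$, for $1<p<\infty$ and $f$ merely continuous. We show that the two classes of locally bounded supersolutions coincide whenever $f\ge -C(1+|\nabla u|^p)$ locally. No monotonicity, uniform continuity or comparison principle is required. We also find all the rates $|\nabla u|^p\omega(|\nabla u|)$, with $\omega$ non-decreasing, under which each of the two implications is true. If $p\le n$, both of them fail for every unbounded $\omega$. If $p>n$, they are governed by two different integral conditions. The equivalence for solutions is characterized as well.
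\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be open, $n\geq 2$, and let $1<p<\infty$. This paper is about the equation
\begin{equation}\label{eq}
-\Delta_pu:=-\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)=f(x,u,\nabla u)\quad\text{in }\Omega,
\end{equation}
where $f=f(x,s,\eta)$ is always assumed to be continuous in $\Omega\times\R\times\R^n$. One can interpret \eqref{eq} by integrating by parts or by touching $u$ with smooth functions. We ask for which $f$ the two interpretations agree.

For $f=0$ they agree by a theorem of Juutinen, Lindqvist and Manfredi \cite{JLM}. Julin and Juutinen \cite{JJ} found a proof by infimal convolutions, which also covers $f=f(x)$. The full equation was treated by Medina and Ochoa \cite{MO}. Their main theorem says that locally bounded viscosity supersolutions are weak supersolutions if $f$ is uniformly continuous, non-increasing in $s$, and grows at most like $|\eta|^{p-1}$. They obtained the converse from comparison principles, for locally Lipschitz or $\mathcal C^1$ supersolutions and for $f$ non-increasing in $s$ and locally Lipschitz in $\eta$, with further restrictions when $p>2$.

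The fastest growth that we have found in later work is in the paper of Siltakoski \cite{S}. He proved both implications for the parabolic equation $\partial_tu-\Delta_pu=f(\nabla u)$, with $f$ continuous and $|f(\eta)|\le C(1+|\eta|^b)$ for some $b<p$. There are also versions of \cite{MO} for variable exponent, double phase and mixed local--nonlocal operators \cite{MO2,FRZ,LG}. These keep the monotonicity in $s$ and the analogue of the growth $|\eta|^{p-1}$, and they assume a comparison principle for the converse.

Here we remove the structural hypotheses on $f$, we reach the natural growth $|\eta|^p$, and we determine exactly how much further one can go. We use the following notions of solution.

\begin{definition}
A function $u\in W^{1,p}_{loc}(\Omega)$ is a weak supersolution to \eqref{eq} if $f(\cdot,u,\nabla u)\in L^1_{loc}(\Omega)$ and
$$\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\,dx\ge\int_\Omega f(x,u,\nabla u)\psi\,dx\quad\text{for all }0\le\psi\in\mathcal C_0^\infty(\Omega).$$
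\end{definition}

\begin{definition}\label{def:visc}
A lower semicontinuous $u:\Omega\to(-\infty,\infty]$, $u\not\equiv\infty$, is a viscosity supersolution to \eqref{eq} if
\begin{equation}\label{visc}
\limsup_{x\to x_0,\ x\ne x_0}\big(-\Delta_p\varphi(x)\big)\ge f(x_0,u(x_0),\nabla\varphi(x_0))
\end{equation}
whenever $\varphi$ is $\mathcal C^2$ near $x_0\in\Omega$, $\varphi(x_0)=u(x_0)$, and both $\varphi\le u$ and $\nabla\varphi\ne0$ hold in a punctured neighbourhood of $x_0$. We call such a $\varphi$ admissible at $x_0$.
\end{definition}

In either sense, $u$ is a subsolution if $-u$ is a supersolution for the right-hand side $-f(x,-s,-\eta)$, and a solution if it is both. We write $u_*(x):=\lim_{r\to0}\essinf_{B_r(x)}u$.

To measure the growth of $f$, fix a continuous non-decreasing function $\omega:[0,\infty)\to[1,\infty)$ and put
$$h(t):=1+t^p\omega(t).$$
For supersolutions only a lower bound is needed: for each compact set $K\subset\Omega\times\R$ there is $C_K$ such that
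\begin{equation}\label{growth}
f(x,s,\eta)\ge-C_K\,h(|\eta|)\quad\text{for }(x,s)\in K,\ \eta\in\R^n.
\end{equation}
When $p>n$ we also use the following average of $\omega$:
$$\beta:=\frac{p-n}{n-1},\qquad Y(t):=\int_t^\infty\frac{\omega(s)}{s^{\beta+1}}\,ds,\qquad \ob(t):=\beta t^\beta Y(t)\in[\omega(t),\infty].$$
It is either finite for all $t>0$ or infinite for all $t>0$, and we set $1/\infty=0$. Our main result is the following.

\begin{theorem}\label{main}
Consider the condition
\begin{equation}\tag{H1}\label{H1}
\omega\text{ is bounded,}\quad\text{or}\quad p>n\text{ and }\int_1^\infty\frac{dt}{t\,\ob(t)}=\infty.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{H1} holds and $f$ satisfies \eqref{growth}, then every locally bounded viscosity supersolution $u$ to \eqref{eq} is a weak supersolution, and $u=u_*$ everywhere.
\item[(ii)] If \eqref{H1} fails, there are $f=f(\eta)$ with $|f|\le h(|\eta|)$ and a continuous viscosity supersolution in $B_1$ which is not in $W^{1,p}_{loc}(B_1)$.
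\end{itemize}
\end{theorem}

The converse implication has its own threshold.

\begin{theorem}\label{converse}
Consider the condition
\begin{equation}\tag{H2}\label{H2}
\omega\text{ is bounded,}\quad\text{or}\quad p>n\text{ and }\ob<\infty.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{H2} holds, $f$ satisfies \eqref{growth} and $u$ is a locally bounded weak supersolution to \eqref{eq}, then $u=u_*$ a.e.\ and $u_*$ is a viscosity supersolution.
\item[(ii)] If \eqref{H2} fails, there are $f=f(x,\eta)$ with $|f|\le h(|\eta|)$ and a continuous weak solution in $B_1$ which is not a viscosity supersolution.
\end{itemize}
\end{theorem}

For solutions the answer is as follows.

\begin{theorem}\label{solutions}
The condition
\begin{equation}\tag{H3}\label{H3}
\omega\text{ is bounded,}\quad\text{or}\quad p>n,\ \ \ob<\infty\ \text{ and }\int_1^\infty\frac{dt}{t\,\omega(t)}=\infty
\end{equation}
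is necessary and sufficient for the following to hold. For every $\Omega$ and every $f$ such that both $f$ and $-f$ satisfy \eqref{growth}, the viscosity solutions to \eqref{eq} are exactly the locally bounded weak solutions, the latter being continuous after a change on a null set.
\end{theorem}

We single out two consequences.

\begin{corollary}\label{cor}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] Assume that $f(x,s,\eta)\ge-C(1+|\eta|^p)$, locally uniformly in $(x,s)$. Then the locally bounded viscosity supersolutions to \eqref{eq} are exactly the functions $u_*$, where $u$ is a locally bounded weak supersolution.
\item[(ii)] For every continuous $f$, a locally Lipschitz function is a viscosity supersolution if and only if it is a weak supersolution.
\end{itemize}
\end{corollary}

Part (i) contains the main theorem of \cite{MO} and its converses. Its proof is valid for $n=1$ as well.

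We comment on the hypotheses. Clearly \eqref{H1}$\Rightarrow$\eqref{H3}$\Rightarrow$\eqref{H2}. If $p\le n$, all three say that $\omega$ is bounded. Natural growth then cannot be relaxed by any unbounded factor, however slow. In particular, the classical condition of Nagumo \cite{N}, which is the last one in \eqref{H3}, is sufficient for neither implication. If $p>n$ and $\omega(t)=\log^a(e+t)$ with $a\geq0$, then \eqref{H1} and \eqref{H3} hold exactly when $a\le1$. If $p>n$ and $h(t)\sim t^b$ with $b\geq p$, then \eqref{H2} holds exactly when $b<n(p-1)/(n-1)$, an exponent familiar from problems with measure data \cite{BGV}.

Local boundedness cannot be dropped in Theorem \ref{main}. For $p<n$ this is shown by the fundamental solution. For $p\ge n$ it is shown by $-\log|x|$, with $f=(n-p)|\eta|^p$.

Several of our tools are borrowed. The regularization in Lemma \ref{infconv} is that of \cite{JJ,MO}, except that we evaluate $f$ at the minimizing point. Exponential test functions are used as in Boccardo, Murat and Puel \cite{BMP}, and truncations as in Boccardo and Gallou\"et \cite{BG}. The splitting into small and large gradients in Section \ref{sec:converse} is close to the comparison arguments of \cite{S}. For $p>n$ we rely on the potential estimate of Kuusi and Mingione \cite{KM} and on the method of Ishii and Lions \cite{IL}. Radial counterexamples for superquadratic powers are well known, see for instance \cite{DP}. Our examples for $p\le n$ are instead made of many small peaks, in the spirit of Cioranescu and Murat \cite{CM}.

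Section \ref{sec:prel} collects the preliminary lemmas, including the main a priori estimate. Sections \ref{sec:main}, \ref{sec:converse} and \ref{sec:sol} contain the positive parts of the three theorems, and Section \ref{sec:ex} contains the counterexamples. The regularity results that we quote are stated in the Appendix.

\section{Preliminary results}\label{sec:prel}

Put $A(a):=|a|^{p-2}a$ and $J(a,b):=(A(a)-A(b))\cdot(a-b)$. Then $J(a,b)>0$ for $a\ne b$, and $J(a,b)\ge c|a-b|^p$ if $p\ge2$. For every $p$, Young's inequality gives
\begin{equation}\label{J1}
|a|^p\le C\big(J(a,b)+|b|^p\big).
\end{equation}
Together with compactness, this yields
\begin{equation}\label{J2}
1+|a|^p\le C(p,L,\varrho)\,J(a,b)\quad\text{if }|b|\le L,\ |a-b|\ge\varrho>0.
\end{equation}
Inequalities such as $-\Delta_pv\ge g$, with $v\in W^{1,p}_{loc}$ and $g\in L^1_{loc}$, are meant in the weak sense. By mollification, they can be tested with any bounded non-negative $W^{1,p}$ function of compact support. We write $\frac12B$ for the ball concentric with $B$ of half the radius.

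\begin{remark}\label{strict}
In Definition \ref{def:visc} one may assume that $\varphi<u$ away from $x_0$. Indeed, let $\chi_j$ be smooth, positive on $\{2^{-j-1}<|x-x_0|<2^{-j+1}\}$ and zero elsewhere. For large $j$, $\nabla\varphi$ does not vanish on the support of $\chi_j$. Hence, if $\epsilon_j>0$ tends to zero fast enough, $\varphi-\sum_j\epsilon_j\chi_j$ is admissible and gives the same two sides in \eqref{visc}.

It follows that a uniform limit $u$ of continuous viscosity supersolutions $u_k$ is a viscosity supersolution. In fact, $u_k-\varphi$ has local minima at points $x_k\to x_0$. Up to a constant, $\varphi$ is admissible for $u_k$ at $x_k$, whether or not $x_k=x_0$, and the resulting inequalities imply \eqref{visc}.
\end{remark}

\subsection{Infimal convolution}
Let $u$ be a locally bounded viscosity supersolution to \eqref{eq}. Take balls $B\Subset B'\Subset\Omega$, and let $|u|\le M$ on $\overline{B'}$. Fix $q>\max\{2,p/(p-1)\}$ and define
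$$u_\varepsilon(x):=\min_{y\in\overline{B'}}\big(u(y)+\kappa(x-y)\big),\qquad\kappa(z):=\frac{|z|^q}{q\varepsilon^{q-1}}.$$
Let $y_\varepsilon(x)$ denote a minimizer. For $x\in B$ we have $\kappa(x-y_\varepsilon(x))\le2M$ and $-M\le u(y_\varepsilon(x))\le u_\varepsilon(x)\le u(x)$. By lower semicontinuity, as $\varepsilon\to0$,
\begin{equation}\label{ptw}
y_\varepsilon(x)\to x\ \text{ uniformly in } B,\qquad u(y_\varepsilon(x))\to u(x),\qquad u_\varepsilon(x)\to u(x).
\end{equation}

\begin{lemma}\label{infconv}
For small $\varepsilon$, the function $u_\varepsilon$ is Lipschitz in $B$, the function
$$g_\varepsilon(x):=f\big(y_\varepsilon(x),u(y_\varepsilon(x)),\nabla u_\varepsilon(x)\big)$$
belongs to $L^\infty(B)$, and $-\Delta_pu_\varepsilon\ge g_\varepsilon$ in $B$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ so small that all minimizers for $x\in B$ lie in $B'$. Since $u_\varepsilon$ is a minimum of functions bounded in $\mathcal C^2$, it is Lipschitz and semiconcave. By Aleksandrov's theorem it has a second order expansion at a.e.\ $x\in B$. Fix such a point, call $\eta$ and $X$ the gradient and the Hessian there, and let $y=y_\varepsilon(x)$. The function $u(y)+\kappa(\cdot-y)$ touches $u_\varepsilon$ from above at $x$, so
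\begin{equation}\label{hess}
\eta=\nabla\kappa(x-y),\qquad X\le D^2\kappa(x-y)\le C_\varepsilon|\eta|^{\frac{q-2}{q-1}}I.
\end{equation}
In particular $y$ and $u(y)=u_\varepsilon(x)-\kappa(x-y)$ are measurable functions of $x$, and $g_\varepsilon\in L^\infty(B)$.

For small $z$ we have $u(y+z)\ge u(y)+u_\varepsilon(x+z)-u_\varepsilon(x)$. If $\eta\ne0$, the quadratic polynomials with gradient $\eta$ and Hessian $X-\delta I$, $\delta>0$, are therefore admissible for $u$ at $y$, and
\begin{equation}\label{pt1}
-\tr\big(DA(\eta)X\big)\ge g_\varepsilon(x).
\end{equation}
If $\eta=0$, then $y=x$ and $u(x)-\kappa(\cdot-x)$ is admissible at $x$. Since $|\Delta_p\kappa(z)|\le C_\varepsilon|z|^{(q-1)(p-1)-1}\to0$ as $z\to0$, we get $g_\varepsilon(x)\le0$.

Let $A_\delta(a):=(\delta+|a|^2)^{(p-2)/2}a$ for $0<\delta\le1$. The matrix $DA_\delta$ is positive definite. The mollifications of $u_\varepsilon$ have bounded gradients and Hessians bounded from above, and these converge a.e.\ to $\eta=\eta(x)$ and $X=X(x)$. Integrating by parts and using Fatou's lemma, we find for $0\le\psi\in\mathcal C_0^\infty(B)$
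$$\int_BA_\delta(\nabla u_\varepsilon)\cdot\nabla\psi\,dx\ge\int_B-\tr\big(DA_\delta(\eta)X\big)\psi\,dx.$$
By \eqref{hess} and $p-2+\frac{q-2}{q-1}>0$, the quantity $-\tr(DA_\delta(\eta)X)$ is bounded from below uniformly in $\delta$. Where $\eta=0$ it is non-negative, hence at least $g_\varepsilon$. Where $\eta\ne0$ it converges to the left-hand side of \eqref{pt1}. We conclude by letting $\delta\to0$ and using Fatou's lemma again.
\end{proof}

\subsection{Truncation by a smooth function}
The next lemma is used for both implications.

\begin{lemma}\label{trunc}
Let $B$ be a ball, $\varphi\in\mathcal C^1(\overline B)$, $v\in W^{1,p}(B)\cap L^\infty(B)$ and $g\in L^1(B)$. Assume that $-\Delta_pv+\Delta_p\varphi\ge g$ in $B$ and that $w:=(\varphi-v)^+$ vanishes outside $\frac12B$. Put $E:=\{w>0\}$ and $G:=\int_Eg^-dx$. Then
\begin{equation}\label{energy}
\int_{\{0<w\le\ell\}}J(\nabla v,\nabla\varphi)\,dx\le\ell\,G\quad\text{for all }\ell>0.
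\end{equation}
If moreover $p>n$, $\ob<\infty$ and $\Delta_p\varphi\in L^\infty(B)$, then
\begin{equation}\label{tail}
\int_{E\cap\{|\nabla v|>T\}}h(|\nabla v|)\,dx\le C\,Y(T)\,G^{\frac n{n-1}}\quad\text{for all }T\ge T_0,
\end{equation}
where $C$ and $T_0\ge1$ depend only on $n$, $p$, $B$, $\|\nabla\varphi\|_\infty$ and $\|\Delta_p\varphi\|_\infty$.
\end{lemma}

\begin{proof}
Let $0\le\psi\in\mathcal C^\infty(\overline B)$ and $w_\ell:=\min\{w/\ell,1\}$. Testing with $\psi w_\ell$ gives
$$\int_Bw_\ell\big(A(\nabla v)-A(\nabla\varphi)\big)\cdot\nabla\psi\,dx\ge\frac1\ell\int_{\{0<w\le\ell\}}J(\nabla v,\nabla\varphi)\psi\,dx+\int_Bg\,w_\ell\psi\,dx.$$
The choice $\psi=1$ proves \eqref{energy}.

Now drop the term containing $J$ and let $\ell\to0$. With $z:=\min\{v,\varphi\}$, we find that the distribution $\sigma:=-\Delta_pz+\Delta_p\varphi$ satisfies $\sigma\ge g\mathbf 1_E$. Thus $\sigma$ is a measure. It is the divergence of a compactly supported field, so its total mass is zero, and $|\sigma|(B)=2\sigma^-(B)\le2G$.

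Suppose that $p>n$, so that $p>2$. By \eqref{energy} and Morrey's inequality,
$$\|\nabla w\|_p^p\le C\|w\|_\infty G\le C\|\nabla w\|_pG,$$
whence $\|\nabla z\|_1^{p-1}\le C(1+G)$. Theorem \ref{KMthm} then yields
$$|\nabla v(x)|^{p-1}\le C_0+C\Big(G+\int_B\frac{d|\sigma|(y)}{|x-y|^{n-1}}\Big)\quad\text{for a.e. }x\in E.$$
The Riesz potential maps finite measures into weak $L^{n/(n-1)}$. Since $n(p-1)/(n-1)=p+\beta$, we obtain
$$|E\cap\{|\nabla v|>t\}|\le CG^{\frac n{n-1}}t^{-p-\beta}\quad\text{for }t\ge T_0:=1+(2C_0)^{\frac1{p-1}}.$$
Summing over the sets $\{2^jT<|\nabla v|\le2^{j+1}T\}$, we bound the left-hand side of \eqref{tail} by $CG^{n/(n-1)}\sum_{j\ge0}\omega(2^{j+1}T)(2^jT)^{-\beta}$. As $\omega$ is non-decreasing, the sum is at most $CY(T)$.
\end{proof}

\subsection{A Caccioppoli type estimate}
This is where \eqref{H1} enters.

\begin{lemma}\label{cacc}
Assume \eqref{H1}. Given a ball $B$ and $M,C_1>0$, there are a concentric ball $B_0\subset B$ and constants $C,T_0$ with the following property. If $v$ is Lipschitz in $B$, $|v|\le M$ and $-\Delta_pv\ge-C_1h(|\nabla v|)$, then
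$$\int_{B_0}h(|\nabla v|)\,dx\le C.$$
If $\omega$ is unbounded, then also $\int_{B_0\cap\{|\nabla v|>T\}}h(|\nabla v|)\,dx\le CY(T)$ for $T\ge T_0$.
\end{lemma}

\begin{proof}
Let $x_0$ be the centre of $B$ and $\varphi:=M+1-N|x-x_0|^{p/(p-1)}$, with $N$ so large that $\varphi\le-M$ outside $\frac12B$. Then $\Delta_p\varphi$ is constant. Put $B_0:=\{\varphi>M\}$ and
$$E_k:=\{v<\varphi+k\},\qquad -2M-1\le k\le0.$$
Thus $E_{-2M-1}=\emptyset$ and $E_0\supset B_0$. We apply Lemma \ref{trunc} to $\varphi+k$, with $g=-C_1h(|\nabla v|)+\Delta_p\varphi$, and call $G_k$ the corresponding number $G$.

Take $T_0\ge1+\|\nabla\varphi\|_\infty$. If $\omega$ is unbounded, then \eqref{H1} forces $p>n$ and $\ob<\infty$, and we also require \eqref{tail} to hold with this $T_0$. Define
$$H(k):=1+\int_{E_k\cap\{|\nabla v|>T_0\}}h(|\nabla v|)\,dx.$$
This function is finite and non-decreasing, $H(-2M-1)=1$, and $G_k\le CH(k)$. It is continuous, because $\nabla v=\nabla\varphi$ a.e.\ on each level set of $v-\varphi$. It suffices to bound $H(0)$, since the second assertion then follows from \eqref{tail}.

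By \eqref{J2}, $h(|\nabla v|)\le C\omega(T)J(\nabla v,\nabla\varphi)$ where $T_0<|\nabla v|\le T$. For $k<k'$ we use \eqref{energy} and \eqref{tail} for $\varphi+k'$, with $\ell=k'-k$, and get
\begin{equation}\label{incr}
H(k')-H(k)\le C_2\,\omega(T)(k'-k)H(k')+C_2\,Y(T)H(k')^{\frac n{n-1}},\qquad T\ge T_0.
\end{equation}
If $\omega$ is bounded, \eqref{energy} alone gives \eqref{incr} with $\sup\omega$ in place of $\omega(T)$ and without the last term.

Suppose that $H(0)\ge2^m$, and choose $k_0<\dots<k_m$ with $H(k_j)=2^j$. If $\omega$ is bounded, then $k_j-k_{j-1}\ge1/(2C_2\sup\omega)$, which bounds $m$.

If $\omega$ is unbounded, recall that $Y$ is continuous and decreases strictly to $0$. For $j\ge j_0$, with $j_0\geq1$ independent of $v$, we can define $T_j\ge T_0$ by $C_22^{j/(n-1)}Y(T_j)=\frac14$, and $T_j\uparrow\infty$. Dividing \eqref{incr} by $2^j$ gives
$$k_j-k_{j-1}\ge\frac1{4C_2\,\omega(T_j)},\qquad j_0\le j\le m.$$
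On the other hand,
$$\int_{T_j}^{T_{j+1}}\frac{dt}{t\,\ob(t)}=\int_{T_j}^{T_{j+1}}\frac{-Y'(t)}{\beta\,\omega(t)Y(t)}\,dt\le\frac{\log2}{(p-n)\,\omega(T_j)}.$$
So $\sum_j1/\omega(T_j)=\infty$ by \eqref{H1}. Since $k_m-k_0\le2M+1$, the number $m$ is bounded independently of $v$.
\end{proof}

\subsection{A pointwise bound from below}

\begin{lemma}\label{lower}
Let $p\le n$, and let $v\in W^{1,p}(B)$ satisfy $|v|\le M$ and $-\Delta_pv\ge-C_1(1+|\nabla v|^p)$. If $B_{2r}(x)\subset B$ and $|k|\le M+1$, then
$$\esssup_{B_r(x)}\,(k-v)^+\le C\Big(\fint_{B_{2r}(x)}\big((k-v)^+\big)^pdy\Big)^{1/p}+Cr^{\frac p{p-1}},\qquad C=C(n,p,M,C_1).$$
\end{lemma}

\begin{proof}
Let $\lambda:=C_1/(p-1)$ and $z:=e^{-\lambda v}-e^{-\lambda k}$. Testing with $e^{-C_1v}\psi$ shows that $-\Delta_pz\le C$. As $z^+$ is comparable to $(k-v)^+$, Theorem \ref{sup} applies.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}\label{sec:main}

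The statement is local. Fix a point of $\Omega$, a ball $B\Subset\Omega$ centred at it, and let $u_\varepsilon$, $g_\varepsilon$ be as in Lemma \ref{infconv}. By \eqref{growth}, $g_\varepsilon\ge-C_1h(|\nabla u_\varepsilon|)$ with $C_1$ independent of $\varepsilon$. Lemma \ref{cacc} shows that $u_\varepsilon$ is bounded in $W^{1,p}(B_0)$. By \eqref{ptw}, $u\in W^{1,p}(B_0)$ and $u_\varepsilon\rightharpoonup u$ in this space.

\subsection{Strong convergence of the gradients}
Put $J_\varepsilon:=J(\nabla u_\varepsilon,\nabla u)$. We claim that in $B_0$
\begin{equation}\label{split}
g_\varepsilon^-\le C_3J_\varepsilon+e_\varepsilon,\quad\text{where the family }\{e_\varepsilon\}\text{ is equi-integrable.}
\end{equation}
If $\omega$ is bounded, this follows from \eqref{J1} with $e_\varepsilon=C(1+|\nabla u|^p)$. Otherwise we take $e_\varepsilon=C_1h(|\nabla u_\varepsilon|)$ and use the second assertion of Lemma \ref{cacc}.

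Let $\lambda:=C_3+1$ and $\theta_\varepsilon:=e^{\lambda(u-u_\varepsilon)}-1\ge0$. These functions are uniformly bounded, and they tend to zero pointwise and weakly in $W^{1,p}(B_0)$. Let $0\le\xi\in\mathcal C_0^\infty(B_0)$. We test $-\Delta_pu_\varepsilon\ge g_\varepsilon$ with $\theta_\varepsilon\xi$. Since
$$A(\nabla u_\varepsilon)\cdot\nabla\theta_\varepsilon=A(\nabla u)\cdot\nabla\theta_\varepsilon-\lambda(1+\theta_\varepsilon)J_\varepsilon,$$
we obtain from \eqref{split}
$$\int(1+\theta_\varepsilon)J_\varepsilon\xi\,dx\le\int\xi A(\nabla u)\cdot\nabla\theta_\varepsilon\,dx+\int\theta_\varepsilon|\nabla u_\varepsilon|^{p-1}|\nabla\xi|\,dx+\int e_\varepsilon\theta_\varepsilon\xi\,dx.$$
The three terms on the right tend to zero: the first by weak convergence, the second by H\"older's inequality, and the third by equi-integrability and Egorov's theorem. Hence $J_\varepsilon\to0$ in $L^1_{loc}(B_0)$. Along a sequence $\varepsilon\to0$ we then have $\nabla u_\varepsilon\to\nabla u$ a.e. By \eqref{J1} and Vitali's theorem, the convergence also holds in $L^p_{loc}(B_0)$.

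\subsection{Passage to the limit}
Along this sequence $g_\varepsilon\to f(x,u,\nabla u)$ a.e., by \eqref{ptw} and the continuity of $f$. By \eqref{split}, $g_\varepsilon^-$ is locally equi-integrable, so it converges to $f(x,u,\nabla u)^-$ in $L^1_{loc}(B_0)$. For $0\le\psi\in\mathcal C_0^\infty(B_0)$, Lemma \ref{infconv} and Fatou's lemma give
$$\int f(x,u,\nabla u)^+\psi\,dx\le\int A(\nabla u)\cdot\nabla\psi\,dx+\int f(x,u,\nabla u)^-\psi\,dx<\infty.$$
Thus $f(\cdot,u,\nabla u)\in L^1_{loc}(B_0)$ and $u$ is a weak supersolution in $B_0$. A partition of unity gives the same in $\Omega$.

It remains to check that $u=u_*$. If $p>n$, the $u_\varepsilon$ are equicontinuous in $B_0$ by Morrey's inequality, so $u$ is continuous. Let $p\le n$, so that $\omega$ is bounded, and let $x\in B$. Lower semicontinuity gives $u(x)\le u_*(x)$. If $-M-1\le k<u_*(x)$, then $u\ge k$ a.e.\ in $B_{2r}(x)$ for small $r$. We apply Lemma \ref{lower} to the continuous function $u_\varepsilon\le u$ and let $\varepsilon\to0$. This gives $k-u(x)\le Cr^{p/(p-1)}$ for all small $r$, hence $u(x)\ge u_*(x)$. \qed

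\section{Proofs of Theorem \ref{converse} (i) and Corollary \ref{cor}}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{converse} (i)]
If $p>n$, then $u$ has a continuous representative. If $p\le n$, let $x$ be a Lebesgue point of $u$. Then $u_*(x)\le u(x)$, and Lemma \ref{lower} with $k=u(x)$ and $r\to0$ gives the opposite inequality. So $u=u_*$ a.e.\ in both cases, and we replace $u$ by the lower semicontinuous function $u_*$.

Suppose that \eqref{visc} fails for some $\varphi$ admissible at $x_0$. By Remark \ref{strict} we may assume that the contact is strict. Take a number $c$ strictly between the two sides of \eqref{visc}. There are a ball $B\Subset\Omega$ centred at $x_0$ and $\varrho>0$ such that $\varphi\in\mathcal C^2(\overline B)$, the inequalities $\varphi<u$ and $-\Delta_p\varphi\le c$ hold in $\overline B\setminus\{x_0\}$, and
\begin{equation}\label{near}
f(x,s,\eta)\ge c\quad\text{if }x\in B,\ |s-\varphi(x)|\le\varrho,\ |\eta-\nabla\varphi(x)|\le\varrho.
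\end{equation}
The inequality $-\Delta_p\varphi\le c$ holds weakly in the whole of $B$. To see this, cut the test function off near $x_0$ and use that $A(\nabla\varphi)-A(\nabla\varphi(x_0))$ tends to zero at $x_0$. Therefore
$$-\Delta_pu+\Delta_p\varphi\ge g:=f(x,u,\nabla u)-c\quad\text{in }B.$$

For $0<m<\varrho$ put $E_m:=B\cap\{u<\varphi+m\}$ and $G_m:=\int_{E_m}g^-dx$. Since $\varphi(x_0)=u_*(x_0)$, we have $|E_m|>0$. By lower semicontinuity and strict contact, $E_m$ shrinks to $\{x_0\}$ as $m\to0$. In particular $G_m\to0$, and Lemma \ref{trunc} applies to $\varphi+m$ when $m$ is small. As $0\le(\varphi+m-u)^+\le m$, it gives
\begin{equation}\label{small}
\int_{E_m}J(\nabla u,\nabla\varphi)\,dx\le mG_m.
\end{equation}

By \eqref{near}, $g^-=0$ at the points of $E_m$ where $|\nabla u-\nabla\varphi|\le\varrho$. Elsewhere $g^-\le Ch(|\nabla u|)$ by \eqref{growth}. If $\omega$ is bounded, \eqref{J2} shows that $g^-\le CJ(\nabla u,\nabla\varphi)$ in $E_m$, so $G_m\le CmG_m$. If $\omega$ is unbounded, then $p>n\ge2$, $\ob<\infty$ and $\Delta_p\varphi$ is bounded. We use \eqref{J2} where $|\nabla u|\le T_0$ and \eqref{tail} where $|\nabla u|>T_0$. In both cases we arrive at
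$$G_m\le CmG_m+CG_m^{\frac n{n-1}},$$
with $C$ independent of $m$. Since $G_m\to0$, it follows that $G_m=0$ for small $m$. By \eqref{small}, the compactly supported function $(\varphi+m-u)^+$ then has zero gradient, so it vanishes a.e. This contradicts $|E_m|>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) is the case $\omega\equiv1$ of Theorems \ref{main} (i) and \ref{converse} (i). For (ii), work in a ball where $u$ has Lipschitz constant $L$. There $|\nabla u|\le L$ a.e., and $|\nabla\varphi(x_0)|\le L$ for each $\varphi$ admissible at $x_0$. So we may compose $f(x,s,\cdot)$ with the projection onto $\overline{B_L}$ without affecting either definition, and then (i) applies.
\end{proof}

\section{Proof of the sufficiency in Theorem \ref{solutions}}\label{sec:sol}

Assume \eqref{H3}. Locally bounded weak solutions are continuous, by Theorem \ref{C1} if $\omega$ is bounded and by Morrey's inequality if $p>n$. Hence they are viscosity solutions, by Theorem \ref{converse} (i) applied to $\pm u$. If $\omega$ is bounded, the reverse inclusion follows from Theorem \ref{main} (i). Otherwise it follows from Corollary \ref{cor} (ii) and the next lemma. Note that $\ob<\infty$ implies $\omega(t)\le\beta Y(1)t^\beta$ for $t\ge1$.

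\begin{lemma}
Assume that $\omega(t)\le Ct^\beta$ for $t\ge1$ and $\int_1^\infty\frac{dt}{t\omega(t)}=\infty$, and that $f$ and $-f$ satisfy \eqref{growth}. Then viscosity solutions to \eqref{eq} are locally Lipschitz.
\end{lemma}

\begin{proof}
Let $z$ range over a compact subset of $\Omega$. Choose $d>0$ so that the balls $\overline{B_{2d}(z)}$ stay in a compact subset of $\Omega$, on which $|u|\le M$, and put $N:=2M/d^2$. Let $0<R\le d$, and let $\psi\in\mathcal C([0,R])\cap\mathcal C^2((0,R])$ be increasing and concave, with $\psi(0)=0$ and $\psi(R)\ge2M$. Consider
$$\Psi(x,y):=u(x)-u(y)-\psi(|x-y|)-N|x-z|^2,\qquad|x-z|\le d,\ |x-y|\le R.$$
If $\Psi\le0$, then $u(z)-u(y)\le\psi(|z-y|)$ for $|z-y|\le R$. Otherwise $\Psi$ has a positive maximum at an interior point $(x,y)$ with $r:=|x-y|>0$. We claim that there is $C_0\geq1$, independent of $z$, $R$ and $\psi$, such that
\begin{equation}\label{IL}
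|\psi''(r)|\le C_0\Big(t^2\omega(2t)+\frac{|x-z|^2}{rt}\Big)\quad\text{if }t:=\psi'(r)\ge C_0.
\end{equation}

Let $e:=(x-y)/r$, $\eta_2:=te$, $\eta_1:=\eta_2+2N(x-z)$, and
$$Q:=\psi''(r)\,e\otimes e+\frac tr(I-e\otimes e).$$
For large $t$ we have $t/2\le|\eta_i|\le2t$. By \cite[Theorem 3.2]{CIL}, for each $\mu>0$ there are matrices $X_1,X_2$ such that $(\eta_1,X_1+2NI)$ is a limiting superjet of $u$ at $x$, $(\eta_2,X_2)$ is a limiting subjet at $y$, and
\begin{equation}\label{sums}
X_1\xi\cdot\xi-X_2\zeta\cdot\zeta\le(Q+2\mu Q^2)(\xi-\zeta)\cdot(\xi-\zeta)\quad\text{for all }\xi,\zeta\in\R^n.
\end{equation}
Put $S_i:=I+(\sqrt{p-1}-1)\,\eta_i\otimes\eta_i/|\eta_i|^2$, so that $DA(\eta_i)=|\eta_i|^{p-2}S_i^2$. The equation gives
$$\tr(S_1^2X_1)-\tr(S_2^2X_2)\ge-Ct^2\omega(2t).$$
In \eqref{sums} take for $\xi$ and $\zeta$ corresponding columns of $S_1$ and $S_2(I-2e\otimes e)$, and add up. The difference of these two matrices is $2\sqrt{p-1}\,e\otimes e+(S_1-S_2)$, and $|S_1-S_2|\le C|x-z|/t$. For large $t$ we get
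$$\tr(S_1^2X_1)-\tr(S_2^2X_2)\le(p-1)\psi''(r)+C\,\frac tr\,\frac{|x-z|^2}{t^2}+O(\mu).$$
Letting $\mu\to0$ proves \eqref{IL}.

\emph{H\"older continuity.} Define $\gamma\in(\frac34,1)$ by $(1-\gamma)(2+\beta)=\frac12$. Let $\tau$ solve $\tau'=-4C_0\tau^2\omega(4\tau)$ with $\tau(0)=L>0$, and take $\psi'(r)=\tau(r)+r^{\gamma-1}$. If $R$ is small, then $t\ge r^{\gamma-1}\ge C_0$. Also $t\le2\max\{\tau,r^{\gamma-1}\}$, so $t^2\omega(2t)\le4\tau^2\omega(4\tau)+Cr^{-1/2}$. Hence \eqref{IL} implies $(1-\gamma)r^{\gamma-2}\le C/r$, which is impossible if $R$ is small, independently of $L$. Fix such an $R$. Since $\tau(R)\le1/(4C_0R)$,
$$\psi(R)\ge\int_0^R\tau\,dr=\int_{\tau(R)}^L\frac{ds}{4C_0s\,\omega(4s)}\longrightarrow\infty\quad\text{as }L\to\infty.$$
So $\psi(R)\ge2M$ for large $L$, and then $\Psi\le0$. Thus $u\in\mathcal C^{0,\gamma}_{loc}(\Omega)$.

\emph{Lipschitz continuity.} Now take $R:=\min\{d,1/9\}$ and $\psi(r)=L(r-r^{3/2})$, with $L$ large, so that $t\ge L/2\ge C_0$ and $\psi(R)\geq 2M$. At a positive maximum, both $rt\le\psi(r)$ and $N|x-z|^2$ are bounded by $u(x)-u(y)\le Cr^\gamma$. So \eqref{IL} gives $\frac34Lr^{-1/2}\le Cr^{-1/2}$ with $C$ independent of $L$. For large $L$ we conclude that $\Psi\le0$.
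\end{proof}

\section{Optimality of the growth conditions}\label{sec:ex}

\subsection{The case $p\le n$}
Here we assume that $\omega$ is unbounded. If $W$ is smooth and $p$-harmonic, $\nabla W\ne0$ and $\Theta'>0$, then
\begin{equation}\label{chain}
\Delta_p\Theta(W)=(p-1)\frac{\Theta''(W)}{\Theta'(W)^2}\,|\nabla\Theta(W)|^p.
\end{equation}
We apply this to radial functions $W\geq0$ on $\{0<|x|\le r\}$ which vanish on $\partial B_r$, and for which $|\nabla W|$ is non-increasing in $|x|$. Such functions satisfy
\begin{equation}\label{steep}
|\nabla W|\ge W/r.
\end{equation}
If $r$ is small, $\omega(|\nabla\Theta(W)|)$ is therefore large on any fixed range of positive levels of $W$, and it absorbs the coefficient in \eqref{chain}.

\begin{proof}[Proof of Theorem \ref{main} (ii) for $p\le n$]
Let $\delta,\Lambda>0$. We first show that for all small $r$ there is a Lipschitz function $S$ on $\R^n$, vanishing outside $B_r$, with
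\begin{equation}\label{spike}
0\le S\le3\delta,\qquad\Delta_pS\le h(|\nabla S|)\mathbf 1_{B_r},\qquad\int|\nabla S|^p\,dx\ge\Lambda r^n.
\end{equation}
Let $W=0$ outside $B_r$, and for $0<|x|<r$ put
$$W(x):=\int_{|x|}^r\Big(\frac{r^n-\max\{s,r/2\}^n}{ns^{n-1}}\Big)^{\frac1{p-1}}ds.$$
Then $\Delta_pW=\mathbf 1_{\{r/2<|x|<r\}}$ in $\R^n\setminus\{0\}$. Since $p\le n$, $W\to\infty$ at the origin. For small $r$ we have $W<\delta$ outside $B_{r/2}$.

Choose a smooth convex $\Theta$ on $[0,2\delta]$ with $\Theta(k)=k$ for $k\le\delta$ and $\Theta(2\delta)\le3\delta$. As $p>1$, we can make $\int_\delta^{2\delta}(\Theta')^p$ as large as we wish. Put $S:=\Theta(\min\{W,2\delta\})$. Where $W<\delta$ we have $\Delta_pS\le\mathbf 1_{B_r}$. Where $\delta\le W<2\delta$ we have $|\nabla S|\ge\delta/r$, so \eqref{chain} gives $\Delta_pS\le|\nabla S|^p\omega(|\nabla S|)$ for small $r$. The corner at $\{W=2\delta\}$ contributes a negative measure to $\Delta_pS$. Finally, by the coarea formula,
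$$\int|\nabla S|^p\,dx\ge\int_\delta^{2\delta}\Theta'(k)^p\int_{\{W=k\}}|\nabla W|^{p-1}d\mathcal H^{n-1}\,dk=c(n)\,r^n\int_\delta^{2\delta}\Theta'(k)^p\,dk.$$
This proves \eqref{spike}.

Now take disjoint open cubes $Q_j\subset B_{1/2}$, $j\geq1$. For each $j$, use \eqref{spike} with $\delta=2^{-j}$, $\Lambda=1/|Q_j|$ and $r$ so small that $Q_j$ contains at least $c|Q_j|r^{-n}$ disjoint balls of radius $r$, where $c=c(n)$. Let $S_j$ be the sum of the translates of $S$ to these balls, and let $u:=\sum_jS_j$.

The partial sums are Lipschitz weak supersolutions for $f=-h(|\eta|)$, hence viscosity supersolutions by Corollary \ref{cor} (ii). They converge uniformly, so $u$ is a continuous viscosity supersolution by Remark \ref{strict}. But $\int_{Q_j}|\nabla u|^p\ge c$ for every $j$, so $u\notin W^{1,p}(B_{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse} (ii) for $p\le n$]
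We construct a continuous function $\Lambda:B_1\to[0,\infty]$ and a continuous weak solution to
\begin{equation}\label{eqF}
-\Delta_pw=F(x,\nabla w):=\min\{\omega(|\nabla w|),\Lambda(x)\}\,|\nabla w|^p\quad\text{in }B_1
\end{equation}
which is not a viscosity subsolution. Then $u=-w$ and $f=-F$ prove the theorem.

\emph{Step 1: an inductive construction.} We define Lipschitz functions $w_j$ on $\overline{B_1}$, finite unions of spheres $\Sigma_j$, open sets $O_j\supset\Sigma_j$ and non-negative $\Lambda_j\in\mathcal C_0(B_{1/2})$ such that
\begin{itemize}
\item[(a)] $w_j=m_j:=\max w_j$ on $\Sigma_j$;
\item[(b)] $w_j$ is a viscosity subsolution to \eqref{eqF} in $B_1\setminus\Sigma_j$, with $\Lambda_j$ in place of $\Lambda$.
\end{itemize}
Let $w_0$ be equal to $1$ in $\overline{B_{1/4}}$, $p$-harmonic in $B_1\setminus\overline{B_{1/4}}$ and zero on $\partial B_1$. Put $\Sigma_0:=\partial B_{1/4}$, $O_0:=B_{1/2}$ and $\Lambda_0:=0$.

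Suppose that stage $j$ is complete. Let $\delta:=2^{-j}$ and let $\ell\ge1$ be a Lipschitz constant of $w_j$. Fix a smooth concave $\Theta:[0,\infty)\to[0,2\delta)$ with $\Theta'>0$ and $\Theta(k)=k$ for $k\le\delta$. For $r\le1$, cover $\Sigma_j$ by at most $C_jr^{1-n}$ balls $B_{r/2}(x_i)$ with $x_i\in\Sigma_j$, where $C_j$ does not depend on $r$. On $\overline{B_r(x_i)}$ consider
$$W_i(x):=8\ell\int_{|x-x_i|}^r\Big(\frac rs\Big)^{\frac{n-1}{p-1}}ds.$$
This function is $p$-harmonic away from $x_i$, and $W_i(x_i)=\infty$ because $p\le n$.

For $M\ge1$ put $\zeta_{j+1}:=\max_i\min\{W_i/M,1\}$, each $W_i$ being extended by zero. By the coarea formula,
$$\int|\nabla\zeta_{j+1}|^p\,dx\le C_jr^{1-n}\cdot c(n)(8\ell)^{p-1}r^{n-1}M^{1-p}.$$
We fix $M$, independently of $r$, so that the right-hand side is at most $2^{-j}$. Next we put $\lambda:=1+(p-1)\max_{[0,2M]}|\Theta''|/(\Theta')^2$. Finally we fix $r$ so small that
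$$4\ell r\le\delta,\qquad\overline{B_r(x_i)}\subset O_j\ \text{ for all }i,\qquad\omega\big(\Theta'(2M)\,\delta/r\big)\ge\lambda.$$

Let $\Lambda_{j+1}:=\Lambda_j+\lambda\chi$, where $0\le\chi\in\mathcal C_0(O_j)$ equals $1$ on all the balls $B_r(x_i)$. Define
\begin{gather*}
V_i:=m_j-2\ell r+\Theta(\min\{W_i,2M\})\quad\text{on }\overline{B_r(x_i)},\\
w_{j+1}(x):=\max\big(\{w_j(x)\}\cup\{V_i(x):\ |x-x_i|\le r\}\big),\\
\Sigma_{j+1}:=\bigcup_i\{W_i=2M\},\qquad O_{j+1}:=\bigcup_i\{W_i>M\}.
\end{gather*}
On $\overline{B_r(x_i)}$ we have $w_j\ge m_j-\ell r$. So $V_i<w_j$ on $\partial B_r(x_i)$, and $w_{j+1}$ is Lipschitz. On $B_{r/2}(x_i)$ we have $W_i\ge4\ell r$, so $V_i\ge m_j+2\ell r$ there. In particular $w_{j+1}>w_j$ on $\Sigma_j$. Property (a) holds with $m_{j+1}=m_j-2\ell r+\Theta(2M)$.

By \eqref{chain}, \eqref{steep} and the choice of $r$, the function $V_i$ is a classical subsolution in $\{0<W_i<2M\}$, with $\Lambda_{j+1}$ in place of $\Lambda$. In $\{W_i>2M\}$ it is constant, hence also a viscosity subsolution by Corollary \ref{cor} (ii). At any $x\in B_1\setminus\Sigma_{j+1}$, the maximum defining $w_{j+1}$ is thus attained by a function which is a viscosity subsolution near $x$ and lies below $w_{j+1}$. This proves (b).

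The construction also gives the following properties:
\begin{itemize}
\item $\overline{O_{j+1}}\subset O_j$, and outside $O_j$ we have $w_{j+1}=w_j$, $\Lambda_{j+1}=\Lambda_j$ and $\zeta_{j+1}=0$;
\item $0\le w_{j+1}-w_j\le3\cdot2^{-j}$;
\item on $O_{j+1}$ we have $w_j\ge m_j-2^{-j}$, $\Lambda_{j+1}\ge j+1$ and $\zeta_{j+1}=1$.
\end{itemize}

\emph{Step 2: a subsolution outside a small set.} Put
$$K:=\bigcap_j\overline{O_j},\qquad\underline w:=\lim_jw_j,\qquad\Lambda:=\lim_j\Lambda_j,\qquad m:=\lim_jm_j\geq 1.$$
The set $K\subset B_{1/2}$ is compact and non-empty. The function $\underline w$ is continuous, $0\le\underline w\le m$, and $\underline w=m$ on $K$. The function $\Lambda$ is continuous with values in $[0,\infty]$, finite off $K$ and zero outside $B_{1/2}$. Hence $F$ is continuous, and it has natural growth locally in $B_1\setminus K$.

Near each point of $B_1\setminus K$, $\underline w$ coincides with some $w_j$ satisfying (b) there. By Corollary \ref{cor} (ii), $\underline w$ is a locally Lipschitz weak subsolution to \eqref{eqF} in $B_1\setminus K$. Moreover $\zeta_j=1$ near $K$, $\zeta_j\to0$ off $K$, and $\|\nabla\zeta_j\|_p\to0$. By Poincar\'e's inequality, $|K|=0$.

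\emph{Step 3: a solution outside $K$.} Let $\overline w$ be equal to $m$ in $\overline{B_{1/2}}$, $p$-harmonic in $B_1\setminus\overline{B_{1/2}}$ and zero on $\partial B_1$. Then $-\Delta_p\overline w\ge0=F(x,\nabla\overline w)$. Also $\underline w\le\overline w$, since $\underline w=w_0$ outside $B_{1/2}$.

Exhaust $B_1\setminus K$ by open sets $D_j\Subset B_1\setminus K$. Put $F_j:=\min\{F,k_j\}$, where $k_j\ge j+\|F(\cdot,\nabla\underline w)\|_{L^\infty(D_j)}$. Since $F_j$ is bounded and continuous, Schauder's fixed point theorem gives $z_j\in\underline w+W^{1,p}_0(D_j)$ with
$$-\Delta_pz_j=F_j\big(x,\nabla\max\{\underline w,\min\{z_j,\overline w\}\}\big)\quad\text{in }D_j.$$
Testing with $(\underline w-z_j)^+$ and $(z_j-\overline w)^+$ shows that $\underline w\le z_j\le\overline w$. So $-\Delta_pz_j=F_j(x,\nabla z_j)$. By Theorem \ref{C1}, a subsequence converges in $\mathcal C^1_{loc}(B_1\setminus K)$ to a weak solution $w$ to \eqref{eqF} in $B_1\setminus K$, with $\underline w\le w\le\overline w$. Setting $w=m$ on $K$ and $w=0$ on $\partial B_1$, we get $w\in\mathcal C(\overline{B_1})$.

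\emph{Step 4: removal of $K$.} Let $0\le\psi\in\mathcal C_0^\infty(B_1)$ and $\psi_j:=(1-\zeta_j)\psi$. Testing with $(m-w)\psi_j^p$ and using $F\ge0$, we get
$$\int|\nabla w|^p\psi_j^p\,dx\le Cm^p\int|\nabla\psi_j|^p\,dx.$$
So $w\psi_j$ is bounded in $W^{1,p}$, and $w\in W^{1,p}_{loc}(B_1)$. Testing with $\psi_j$ gives
$$\int F(x,\nabla w)\psi_j\,dx=\int A(\nabla w)\cdot\nabla\psi_j\,dx\longrightarrow\int A(\nabla w)\cdot\nabla\psi\,dx.$$
By Fatou's lemma, $F(\cdot,\nabla w)\in L^1_{loc}(B_1)$. By dominated convergence, $w$ is a weak solution in $B_1$.

\emph{Step 5: $w$ is not a viscosity subsolution.} We have $w=0$ on $\partial B_1$ and $\max w=m\geq1$. For small $\epsilon>0$, the function $w+\epsilon e^{x_1}$ therefore has an interior maximum. So, for a suitable constant $c$, $\varphi:=c-\epsilon e^{x_1}$ touches $w$ from above. But for small $\epsilon$,
$$-\Delta_p\varphi=(p-1)|\nabla\varphi|^{p-1}>\omega(1)|\nabla\varphi|^p\ge F(x,\nabla\varphi)\quad\text{in }B_1.\qedhere$$
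\end{proof}

\subsection{The case $p>n$}
Here the examples are radial. Let $Z>0$ be a $\mathcal C^1$ function on an interval of $(0,\infty)$, with $\beta+1+tZ'/Z>0$. Then
$$\rho(t):=\frac1{t^{\beta+1}Z(t)}$$
has negative derivative. Let $u(x)=U(|x|)$, where $U'(\rho(t))=\pm t$. Since $(\beta+1)(n-1)=p-1$, we have $\rho^{n-1}t^{p-1}=Z^{1-n}$. Hence, at $|x|=\rho(t)$,
\begin{equation}\label{radial}
\Delta_pu=\pm\rho^{1-n}\frac{(Z^{1-n})'}{\rho'}=\pm\frac{(n-1)\,t^{p+\beta+1}Z'(t)}{\beta+1+tZ'(t)/Z(t)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{converse} (ii) for $p>n$]
Assume that $\ob=\infty$. For $t\ge1$ put
$$Z(t):=1+\frac1{n-1}\int_1^t\frac{\omega(s)}{s^{\beta+1}}\,ds,$$
so that $Z(t)\to\infty$. Take the sign $+$. Then $1\le U'(\rho)\le\rho^{-(n-1)/(p-1)}$ on $(0,1]$. As $p>n$, we can normalize $U(0)=0$, and $u\in\mathcal C(\overline{B_1})\cap W^{1,p}(B_1)$.

By \eqref{radial}, $\Delta_pu=F(|\nabla u|)$ in $B_1\setminus\{0\}$, where $F$ is continuous and $0\le F(t)\le t^p\omega(t)$ for $t\ge1$. We extend $F$ to $[0,1]$ keeping these properties. The flux of $A(\nabla u)$ through $\partial B_{\rho(t)}$ is a constant times $Z(t)^{1-n}$, and it tends to zero as $t\to\infty$. Hence $F(|\nabla u|)\in L^1(B_1)$, and $u$ is a weak solution in $B_1$ for $f=-F(|\eta|)$.

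However, $u(x)\ge|x|$. So $\varphi:=\frac12x_1+N|x|^2$ is admissible at the origin for every $N$, and \eqref{visc} fails when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) for $p>n$]
Assume that $\int_1^\infty\frac{dt}{t\ob(t)}<\infty$, and let $f(\eta):=-|\eta|^p\omega(|\eta|)$. For $\lambda\ge1$ and $t>0$ put
$$Z_\lambda(t):=\frac1{n-1}\int_t^\infty\frac{\min\{\omega(s),\lambda\}}{s^{\beta+1}}\,ds.$$
The monotonicity of $\omega$ gives $-tZ_\lambda'\le\beta Z_\lambda$, so the denominator in \eqref{radial} is at least $1$. The corresponding function $\rho_\lambda$ satisfies
$$\frac{p-n}{\lambda t}\le\rho_\lambda(t)\le\frac{p-n}t.$$
Let $t_\lambda:(0,\infty)\to(0,\infty)$ be its inverse. By \eqref{radial}, a radial function with $U'=-t_\lambda$ is a classical supersolution to \eqref{eq} away from the origin, with non-vanishing gradient.

No $t_\lambda$ is integrable near $0$. As $\lambda\uparrow\infty$, $t_\lambda$ decreases to a function $t_\infty$. If $t_\infty(\rho)>t$, then $\rho\le\inf_\lambda\rho_\lambda(t)=(p-n)/(t\ob(t))$. Therefore
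$$\int_0^1t_\infty\,d\rho\le1+(p-n)\int_1^\infty\frac{dt}{t\,\ob(t)}<\infty.$$

Put $r_1:=1$ and $\lambda_0:=1$. Given $r_j$, let $s_j:=\min\{r_j/2,2^{-j^2}\}$. Choose first $\lambda_j\ge\lambda_{j-1}$ and then $r_{j+1}\in(0,s_j)$ so that
$$\int_{s_j}^{r_j}t_{\lambda_j}\,d\rho\le\int_{s_j}^{r_j}t_\infty\,d\rho+2^{-j},\qquad\int_{r_{j+1}}^{s_j}t_{\lambda_j}\,d\rho=2^{-j}.$$
Let $U$ be continuous on $(0,1]$, with $U(1)=0$ and $U'=-t_{\lambda_j}$ on $(r_{j+1},r_j)$. Then $U(0+)\le2+\int_0^1t_\infty<\infty$, so $u(x)=U(|x|)$ is continuous in $B_1$.

Since $t_{\lambda_{j+1}}\le t_{\lambda_j}$, near each sphere $\partial B_{r_{j+1}}$ the function $u$ is the minimum of two classical supersolutions. Thus $u$ is a viscosity supersolution in $B_1\setminus\{0\}$. At the origin,
$$U(0)-U(s_j)\ge2^{-j}\quad\text{while}\quad s_j\le2^{-j^2}.$$
So no test function is admissible there, and $u$ is a viscosity supersolution in $B_1$. The same inequalities show that $u$ is not H\"older continuous at the origin. By Morrey's inequality, $u\notin W^{1,p}_{loc}(B_1)$.
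\end{proof}

\subsection{Necessity in Theorem \ref{solutions}}
If \eqref{H2} fails, Theorem \ref{converse} (ii) provides a counterexample. It remains to consider the case $\int_1^\infty\frac{dt}{t\omega(t)}<\infty$. The function
$$X(t):=(p-1)\int_t^\infty\frac{ds}{s^2\omega(s)}$$
is a decreasing bijection of $(0,\infty)$. Define a continuous odd function $U$ by
$$U(X(t)):=(p-1)\int_t^\infty\frac{ds}{s\,\omega(s)},$$
so that $U'(X(t))=t$. For $x_1\ne0$, the function $u(x):=U(x_1)$ is a classical solution to \eqref{eq} with
$$f(x,\eta):=\max\Big\{-1,\min\Big\{1,\frac{x_1}{X(|\eta|)}\Big\}\Big\}\,|\eta|^p\omega(|\eta|),\qquad f(x,0):=0.$$
This $f$ is continuous and $|f|\le h(|\eta|)$. Since $U'(0)=+\infty$, no smooth function touches $u$ from either side on $\{x_1=0\}$. So $u$ is a viscosity solution in $\R^n$. But $|f(x,\nabla u)|=|((U')^{p-1})'(x_1)|$ is not locally integrable, so $u$ is not a weak solution. \qed

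\appendix
\section{Regularity results}

The first result is the potential estimate of Kuusi and Mingione, in the form that we need.

\begin{theorem}\label{KMthm}
Let $p>n\ge2$, let $B$ be a ball, and let $z\in W^{1,p}(B)$ solve $-\Delta_pz=\mu$, where $\mu$ is a finite signed measure. Then, with $C=C(n,p,B)$,
$$|\nabla z(x)|^{p-1}\le C\int_B\frac{d|\mu|(y)}{|x-y|^{n-1}}+C\|\nabla z\|_{L^1(B)}^{p-1}\quad\text{for a.e. }x\in\tfrac12B.$$
\end{theorem}

For $z\in\mathcal C^1(B)$ this follows from \cite[Theorem 1.1]{KM}, which holds for all $p\ge2$ and $n\geq 2$. In general, let $\mu_j$ be mollifications of $\mu$, extended by zero, and let $z_j\in z+W_0^{1,p}(B)$ solve $-\Delta_pz_j=\mu_j$. Then $z_j\in\mathcal C^1(B)$ by Theorem \ref{C1}. Since $W_0^{1,p}(B)$ embeds compactly in $\mathcal C(\overline B)$, we have $\mu_j\to\mu$ in the dual of $W^{1,p}_0(B)$, and so $z_j\to z$ in $W^{1,p}(B)$. The potential of $|\mu_j|$ is bounded by the mollification of the potential of $|\mu|$, which converges a.e. So the estimate passes to the limit along a subsequence.

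The second result is the local maximum estimate, see \cite[Theorem 1.3]{Tr} and \cite[Chapter 3]{MZ}.

\begin{theorem}\label{sup}
Let $1<p\le n$ and $c_0\ge0$. If $z\in W^{1,p}(B_{2r})$ is bounded and $-\Delta_pz\le c_0$, then, with $C=C(n,p)$,
$$\esssup_{B_r}z^+\le C\Big(\fint_{B_{2r}}(z^+)^pdx\Big)^{1/p}+C(c_0r^p)^{\frac1{p-1}}.$$
\end{theorem}

The last one is due to DiBenedetto \cite{DB} and Tolksdorf \cite{To}.

\begin{theorem}\label{C1}
Let $1<p<\infty$. Let $z\in W^{1,p}(B)$ satisfy $|z|\le M$ and $-\Delta_pz=g$, where $|g|\le C_1(1+|\nabla z|^p)$. Then $z\in\mathcal C^{1,\alpha}(\frac12B)$, with exponent and norm controlled by $n$, $p$, $M$, $C_1$ and $B$.
\end{theorem}

\end{document}
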